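\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\nul}{nullity}

\title[Morse index of simple closed geodesics]{Morse index of simple closed geodesics on $2$-spheres: a short proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a bumpy Riemannian $2$-sphere has simple closed geodesics of Morse index $1$, $2$ and $3$, with strictly increasing lengths. The proof uses Grayson's existence theorem for curve shortening flow, an $L^2$ estimate of curvature, and a straight-line homotopy near each geodesic. It also gives the strong Morse inequalities for simple closed curves on orientable surfaces.
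\end{abstract}

\maketitle

\section{Introduction}

Our starting point is the theorem of the three geodesics \cite{LS}.

\begin{thm}[Lusternik--Schnirelmann]
Every Riemannian metric on $S^2$ has three distinct simple closed geodesics.
\end{thm}

One closed geodesic had been found by Birkhoff \cite{Bi} with a one-parameter min-max argument. Lusternik and Schnirelmann used the three-parameter family of all round circles. The delicate point is to shorten such a family while keeping its curves embedded. This was settled by Ballmann \cite{Ba} and, with curve shortening flow, by Grayson \cite{Gr}.

A min-max over $k$ parameters should produce a critical point of index $k$. Morse \cite{Mo} found the indices $1,2,3$ on nearly round triaxial ellipsoids. For minimal hypersurfaces, the corresponding index theory is due to Marques and Neves \cite{MN}, and the Morse inequalities to Marques, Montezuma and Neves \cite{MMN}. For simple closed geodesics, Ko \cite{Ko} obtained the three results below, which we reprove here.

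All metrics are smooth, and $|\gamma|$ denotes length. A closed geodesic is \emph{nondegenerate} if its only periodic normal Jacobi field is zero. A metric is \emph{bumpy} if all its closed geodesics are nondegenerate. Bumpy metrics are $C^\infty$-dense \cite{Ab,Ano}.

\begin{thm}\label{main}
Every bumpy metric on $S^2$ has simple closed geodesics $\gamma_1,\gamma_2,\gamma_3$ such that
\[
\ind(\gamma_k)=k\quad (k=1,2,3),\qquad |\gamma_1|<|\gamma_2|<|\gamma_3|.
\]
\end{thm}

\begin{cor}\label{general}
For each $k\in\{1,2,3\}$, every metric on $S^2$ has a simple closed geodesic $\gamma$ with $\ind(\gamma)\le k\le \ind(\gamma)+\nul(\gamma)$.
\end{cor}

On a closed connected orientable surface, let $\cS$ be the space of simple closed curves, together with one point $*$ that stands for all point curves. We count $*$ as a contractible geodesic of length $0$ and index $0$. Let $\Pi\subset\cS$ be a free homotopy class, or all of $\cS$. Write $b_k(a,\Pi)$ for the $k$-th $\Z_2$-Betti number of $\{\alpha\in\Pi:|\alpha|<a\}$, and $c_k(a,\Pi)$ for the number of geodesics of index $k$ in this set.

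\begin{thm}\label{morse}
If the metric is bumpy and $0<a<\infty$, these numbers are finite, and for every $r\ge0$,
\[
\sum_{k=0}^r(-1)^{r-k}c_k(a,\Pi)\ \ge\ \sum_{k=0}^r(-1)^{r-k}b_k(a,\Pi).
\]
Hence $c_r(a,\Pi)\ge b_r(a,\Pi)$.
\end{thm}

We know of two earlier proofs of Theorem \ref{main}. Ko follows the varifold scheme of Marques and Neves, using White's local min-max theorem \cite{W} and a quantitative interpolation between families of curves that are close as varifolds. The second proof, pointed out by Suhr (see \cite[Remark 1.5]{Ko}), is the closest to ours. De Philippis, Marini, Mazzucchelli and Suhr control the curvature along the flow in $L^\infty$ and localize a min-max class near a geodesic. They then transfer it, through broken geodesics, to the local homology of the energy functional \cite[Theorems 1.2(iv), 1.3(iii) and Proposition 4.5]{DMMS}. The Morse theory of the energy then identifies the index. Their argument also covers isolated degenerate geodesics and reversible Finsler metrics. Related Morse theories for the flow were built by Angenent \cite{Ang} with the Conley index, and by Alves and Mazzucchelli \cite{AM} with Gromoll--Meyer neighborhoods.

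Our proof computes the local topology directly, for the length itself. Write a curve near a geodesic as a normal graph $v+w$, where $v$ and $w$ lie in the negative and positive spaces of the second variation. Length is convex in $w$, so the homotopy $v+tw$ retracts the local sublevel sets into a disc whose dimension is the index. This is valid on a whole $C^1$-neighborhood, so an $L^2$ estimate of curvature is enough to bring curves into it. The neighborhood need not be adapted to the flow, because the disc, apart from its center, already lies below the critical length. Thus we need no interpolation, no pointwise curvature estimate, no second functional or loop space, and no Morse lemma. We also do not need the homotopy type of $\cS$.

The individual tools are classical. The differential inequality for $\int\kappa^2$ goes back to Grayson \cite{Gr} (see also \cite[Section 2.3]{AM}). Retracting onto the negative space is a standard way to compute critical groups in Hilbert space \cite[Chapter I]{Ch}. The cup product argument is that of Lusternik and Schnirelmann, and we obtain the cohomology class from the two sides of a curve, as is done for cycles in \cite{MN}. The one deep result we use is Theorem \ref{grayson}, on which both earlier proofs also rest.

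Section 2 contains the curvature estimate and Section 3 the convexity argument. Section 4 combines them to describe the passage through a critical length. Theorem \ref{main} and Corollary \ref{general} follow in Section 5, and Theorem \ref{morse} in Section 6. The Appendix, which these proofs do not use, shows that the Betti numbers are the same in the smooth topology and in the varifold topology used in \cite[Section 8]{Ko}.

\section{Curve Shortening and the $L^2$ Estimate of Curvature}

Let $(M,g)$ be a closed connected orientable surface with Gaussian curvature $K$. Let $\cX$ be the space of smooth, unparametrized, unoriented simple closed curves with the $C^\infty$ topology. Normal graphs over a curve give a chart around it. We say that $\alpha_n\to\alpha$ \emph{in $C^1$} if the $\alpha_n$ are eventually normal graphs over $\alpha$ of functions tending to $0$ in $C^1$. Put
\[
\cS=\cX\cup\{*\},\qquad |*|=0,\qquad \cS^a=\{\alpha\in\cS:|\alpha|<a\}.
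\]
The topology of $\cS$ is generated by the open subsets of $\cX$ and the sets $\cS^a$. Homology and cohomology are singular, with $\Z_2$ coefficients. For $\alpha\in\cX$ with geodesic curvature $\kappa$, let $E(\alpha)=\int_\alpha\kappa^2\,ds$.

Curve shortening flow moves a curve with velocity equal to its curvature vector. We use the following facts about it.

\begin{thm}[Grayson \cite{Gr}; see also Gage \cite{Ga}]\label{grayson}
Each $\alpha\in\cX$ has a unique maximal evolution $\alpha_t\in\cX$, $0\le t<T(\alpha)$. The map $(t,\alpha)\mapsto\alpha_t$ is continuous, and its domain is open in $[0,\infty)\times\cX$. If $T(\alpha)<\infty$, then $|\alpha_t|\to0$ as $t\to T(\alpha)$. Along the flow,
\begin{equation}\label{evolution}
\partial_t(ds)=-\kappa^2\,ds,\qquad \partial_t\kappa=\kappa_{ss}+\kappa^3+K\kappa .
\end{equation}
\end{thm}

Set $\varphi_t(\alpha)=\alpha_t$ for $t<T(\alpha)$, and $\varphi_t(\alpha)=*$ if $t\ge T(\alpha)$ or $\alpha=*$. This semiflow fixes geodesics and does not increase length. It is continuous on $[0,\infty)\times\cS$. Indeed, only points mapped to $*$ need checking, and if $|\alpha_{t_0}|<\epsilon$, then all curves near $\alpha$ lie in $\cS^\epsilon$ from time $t_0$ on.

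\begin{lem}\label{estimate}
For each $a>0$ there is $C$ such that, whenever $|\varphi_1(\alpha)|\ge a$,
\[
\frac{E(\varphi_1(\alpha))}{1+E(\varphi_1(\alpha))}\le C\big(|\alpha|-|\varphi_1(\alpha)|\big).
\]
\end{lem}

\begin{proof}
For $0\le t\le1$ let $E=E(\alpha_t)$ and $D=\int_{\alpha_t}\kappa_s^2\,ds$. Since $\min\kappa^2\le E/a$ and $\int|(\kappa^2)_s|\le2\sqrt{ED}$, we have
\[
\int\kappa^4\le E\max\kappa^2\le E^2/a+2E^{3/2}D^{1/2}\le E^2/a+E^3+D .
\]
By \eqref{evolution}, there is $C_0=C_0(a,\max|K|)$ with
\begin{equation}\label{ode}
E'=-2D+\int\kappa^4+2\int K\kappa^2\le C_0E(1+E)^2 .
\end{equation}
So $G=E/(1+E)$ satisfies $G\le E$ and $G'\le C_0E$. Hence $G(1)\le E(t)+C_0\int_0^1E$ for all $t\in[0,1]$. Integrate in $t$ and use $\int_0^1E=|\alpha|-|\alpha_1|$.
\end{proof}

The next compactness statement is standard (compare \cite[Theorem A.1]{Ko}).

\begin{lem}\label{compact}
If $\alpha_n\in\cX$, $|\alpha_n|\to a\in(0,\infty)$ and $E(\alpha_n)\to0$, then a subsequence converges in $C^1$ to a simple closed geodesic of length $a$.
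\end{lem}

\begin{proof}
Parametrize $\alpha_n:\R\to M$ by arclength. The bound on $E$ makes the tangent vectors $\alpha_n'$ equicontinuous, so a subsequence of these maps converges in $C^1_{loc}$. Since $\nabla_{\alpha_n'}\alpha_n'\to0$ in $L^2_{loc}$, the limit is a unit speed geodesic, and it has period $a$. It has no transverse self-crossing, because one would persist in $\alpha_n$. By uniqueness of the geodesic tangent to a given line, the limit therefore runs $m\ge1$ times around a simple closed geodesic $\gamma$.

As $M$ is orientable, $\gamma$ has a tubular neighborhood $\gamma\times(-h,h)$. For large $n$, the curve $\alpha_n$ lies in it and is transverse to the fibers, and $\alpha_n\to\gamma$ is an $m$-sheeted covering under the projection. The highest points of $\alpha_n$ in the fibers form a continuous section. Since $\alpha_n$ is connected, $m=1$.
\end{proof}

The two lemmas give the following.

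\begin{cor}\label{PS}
If $|\alpha_n|$ and $|\varphi_1(\alpha_n)|$ tend to the same limit $a\in(0,\infty)$, then a subsequence of $\varphi_1(\alpha_n)$ converges in $C^1$ to a simple closed geodesic of length $a$. In particular, for each $\alpha\in\cS$, the number $\lim_{t\to\infty}|\varphi_t(\alpha)|$ is zero or the length of a simple closed geodesic.
\end{cor}

\section{Convexity near a Geodesic}

In this section we describe the sublevel sets of length near one geodesic. This is where the index enters.

\begin{lem}\label{local}
Let $\gamma$ be a nondegenerate simple closed geodesic of length $a$. There are an open set $N_\gamma\subset\cX$ and an open disc $B_\gamma\subset N_\gamma$, with center $\gamma$ and dimension $\ind(\gamma)$, such that:
\begin{enumerate}[label=(\roman*)]
\item $N_\gamma$ contains every sufficiently $C^1$-small normal graph over $\gamma$, and no geodesic other than $\gamma$;
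\item $B_\gamma\setminus\{\gamma\}\subset\cS^a$;
\item for every $b>a$, the pair $(N_\gamma\cap\cS^b,N_\gamma\cap\cS^a)$ deformation retracts onto $(B_\gamma,B_\gamma\setminus\{\gamma\})$.
\end{enumerate}
The set $N_\gamma$ can be chosen inside any given $C^1$-neighborhood of $\gamma$.
\end{lem}

\begin{proof}
In Fermi coordinates along $\gamma$ the metric is $J(x,y)^2dx^2+dy^2$. We identify a small function $u\in C^\infty(\R/a\Z)$ with its graph, which has length
\[
L(u)=\int_0^a\sqrt{J(x,u)^2+u'^2}\,dx .
\]
We have $dL_0=0$. Let $Q_u$ be the second derivative of $L$ at $u$, so that $Q_0(f,f)=\int_0^a(f'^2-Kf^2)\,dx$. In general, $Q_u(f,f)$ is the integral of a quadratic form in $(f,f')$ whose coefficients are smooth functions of $(x,u,u')$. Hence, for $u$ small in $C^1$,
\begin{equation}\label{hessian}
|Q_u(f,f)-Q_0(f,f)|\le C\|u\|_{C^1}\|f\|_{H^1}^2 .
\end{equation}

Let $V$ be spanned by the eigenfunctions of $-d^2/dx^2-K$ with negative eigenvalue, and let $W$ be its $L^2$-orthogonal complement in $C^\infty(\R/a\Z)$. Then $\dim V=\ind(\gamma)$. By nondegeneracy there is $\lambda>0$ with $Q_0(w,w)\ge\lambda\|w\|_{L^2}^2$ on $W$. Also $Q_0(w,w)\ge\|w'\|_{L^2}^2-\max|K|\,\|w\|_{L^2}^2$. So for some $c>0$ we have $Q_0\ge c\|\cdot\|_{H^1}^2$ on $W$, and $Q_0\le-c\|\cdot\|_{H^1}^2$ on the finite-dimensional space $V$. Put
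\[
N_\gamma=\{v+w: v\in V,\ w\in W,\ \|v\|_{C^1}<r,\ \|w\|_{C^1}<r\},\qquad B_\gamma=N_\gamma\cap V .
\]
The set $N_\gamma$ is convex. It is $C^1$-open, because the projection onto $V$ is $C^1$-continuous. By \eqref{hessian}, if $r$ is small, then \emph{for every $u\in N_\gamma$ the form $Q_u$ is negative definite on $V$ and positive definite on $W$}.

For $0\ne u=v+w\in N_\gamma$, the symmetry of $Q_{tu}$ now gives
\[
dL_u(w-v)=\int_0^1Q_{tu}(w+v,w-v)\,dt=\int_0^1\big(Q_{tu}(w,w)-Q_{tu}(v,v)\big)\,dt>0 .
\]
So $u$ is not a geodesic, which proves (i). Concavity along $V$ and convexity along $W$ give
\begin{gather}
L(v)<a\ \text{ if }v\ne0,\qquad L(w)\ge a,\label{axes}\\
L(v+tw)\le(1-t)L(v)+tL(v+w)\qquad(0\le t\le1).\label{convex}
\end{gather}
The first inequality is (ii). Consider the homotopy $v+w\mapsto v+tw$, which retracts $N_\gamma$ onto $B_\gamma$. It preserves $N_\gamma\cap\cS^b$ by \eqref{convex}, since $L(v)\le a<b$. If $L(v+w)<a$, then \eqref{axes} forces $v\neq0$ and hence $L(v)<a$. So by \eqref{convex} it also preserves $N_\gamma\cap\cS^a$. This proves (iii).
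\end{proof}

\begin{cor}\label{finite}
A bumpy metric has only finitely many simple closed geodesics below any given length.
\end{cor}

\begin{proof}
Their lengths are at least the injectivity radius. If there were infinitely many, they would accumulate in $C^1$ at a simple closed geodesic by Lemma \ref{compact}. This contradicts Lemma \ref{local}(i).
\end{proof}

\section{Passing a Critical Length}

In this section $g$ is bumpy, $0<a<b<\infty$, and no simple closed geodesic has length in the open interval $(a,b)$. Let $\Gamma$ be the finite, possibly empty, set of simple closed geodesics of length $a$. Choose the sets $N_\gamma$, $\gamma\in\Gamma$, pairwise disjoint, and put
\[
B=\bigcup_{\gamma\in\Gamma}B_\gamma,\qquad Y=\cS^a\cup\bigcup_{\gamma\in\Gamma}(N_\gamma\cap\cS^b).
\]

\begin{lem}\label{push}
For every compact $Z\subset\cS^b$ there is $n$ with $\varphi_n(Z)\subset Y$.
\end{lem}

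\begin{proof}
By Corollary \ref{PS}, the continuous functions $\alpha\mapsto\max(|\varphi_n(\alpha)|,a)$ decrease pointwise to $a$ on $Z$. By Dini's theorem they converge uniformly. Suppose that for every $n$ there is $\alpha_n\in Z$ with $\varphi_n(\alpha_n)\notin Y$. Then
\[
a\le|\varphi_n(\alpha_n)|\le|\varphi_{n-1}(\alpha_n)|\longrightarrow a .
\]
By Corollary \ref{PS}, a subsequence of $\varphi_n(\alpha_n)$ converges in $C^1$ to some $\gamma\in\Gamma$. It then enters $N_\gamma\cap\cS^b\subset Y$, a contradiction.
\end{proof}

\begin{prop}\label{cells}
The inclusion $(B,B\setminus\Gamma)\to(\cS^b,\cS^a)$ induces isomorphisms in homology and cohomology. In particular, the dimension of $H_k(\cS^b,\cS^a)$, and of $H^k(\cS^b,\cS^a)$, is the number of geodesics of index $k$ in $\Gamma$.
\end{prop}

\begin{proof}
Since $\Z_2$ is a field, it suffices to treat homology. By Lemma \ref{local}(iii) and excision for the open sets making up $Y$, the map $H_*(B,B\setminus\Gamma)\to H_*(Y,\cS^a)$ is an isomorphism. We show that $j:H_*(Y,\cS^a)\to H_*(\cS^b,\cS^a)$ is one too.

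A relative cycle $z$ of $(\cS^b,\cS^a)$ is homologous to $\varphi_n z$, which lies in $Y$ for some $n$ by Lemma \ref{push}. So $j$ is surjective.

Represent a class in $\ker j$ by a relative cycle $z$ of $(B,B\setminus\Gamma)$. Then $z=\partial y+e$, with chains $y$ in $\cS^b$ and $e$ in $\cS^a$. Choose $n$ so that $\varphi_ny$ lies in $Y$. Then $\varphi_nz=\partial\varphi_ny+\varphi_ne$ is zero in $H_*(Y,\cS^a)$. Now $B\subset\cS^a\cup\Gamma\subset Y$ by Lemma \ref{local}(ii), and the flow preserves both $\cS^a\cup\Gamma$ and $\cS^a$. So $z$ is homologous to $\varphi_nz$ in $(Y,\cS^a)$, and $j$ is injective.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $M=S^2$ be the unit sphere of $\R^3$, equipped with the metric $g$. For a unit vector $(x,t)\in\R^3\times\R$, let $\Phi(\pm(x,t))$ be the circle $\{p\in S^2:p\cdot x=t\}$ if $|t|<|x|$, and $*$ otherwise. The lengths of these circles tend to $0$ as $|t|/|x|\to1$, so $\Phi:\R P^3\to\cS$ is continuous.

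\begin{lem}\label{class}
There are $\rho>0$ and $\tau\in H^1(\cS)$ such that $\tau$ vanishes on $\cS^\rho$ and $\Phi^*\tau^k\ne0$ for $k=1,2,3$.
\end{lem}

\begin{proof}
Call the two components of $S^2\setminus\alpha$ the \emph{sides} of $\alpha\in\cX$. Curves with a chosen side form a double cover of $\cX$. Choose $\rho$ so that every curve of length less than $\rho$ lies in an open hemisphere. Such a curve has a small side, of round area less than $2\pi$, and a large side. This trivializes the cover over $\cX\cap\cS^\rho$. Give $*$ the small side $\emptyset$ and the large side $S^2$. We obtain a double cover of $\cS$ that is trivial over $\cS^\rho$. Let $\tau\in H^1(\cS)$ be its class.

To $(x,t)\in S^3$ assign the side $\{p\cdot x>t\}$ of $\Phi(\pm(x,t))$, read as $\emptyset$ if $t\ge|x|$ and as $S^2$ if $t\le-|x|$. This assignment is continuous, and antipodal points receive opposite sides. So $\Phi$ pulls the cover back to $S^3\to\R P^3$. Hence $\Phi^*\tau$ is the generator $\omega$ of the ring $H^*(\R P^3)=\Z_2[\omega]/(\omega^4)$.
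\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{finite}, we can choose $\rho=a_0<a_1<\dots<a_m$ so that $\cS^{a_m}$ contains the image of $\Phi$ and no simple closed geodesic has length in any interval $(a_j,a_{j+1})$. Let $k\in\{1,2,3\}$. By Lemma \ref{class}, $\tau^k$ vanishes on $\cS^{a_0}$ but not on $\cS^{a_m}$. Let $\ell_k$ be the largest $a_j$ such that $\tau^k$ vanishes on $\cS^{a_j}$. We apply Section 4 with $a=a_j=\ell_k$ and $b=a_{j+1}$.

By the exact sequence of the pair, the nonzero class $\tau^k|_{\cS^b}$ is the image of some $\xi\in H^k(\cS^b,\cS^a)$. As $\xi\neq0$, Proposition \ref{cells} gives a simple closed geodesic $\gamma_k$ of length $\ell_k$ and index $k$.

Since $B$ is a disjoint union of discs, $\tau|_B=0$. So $\tau\smile\xi\in H^{k+1}(\cS^b,\cS^a)$ restricts to zero on $(B,B\setminus\Gamma)$, and it is zero by Proposition \ref{cells}. Its image $\tau^{k+1}|_{\cS^b}$ is then zero as well. For $k=1,2$ this says that $\ell_{k+1}\ge b>\ell_k$.
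\end{proof}

\begin{proof}[Proof of Corollary \ref{general}]
We approximate, as in \cite{Ko}. Take bumpy metrics $g_n\to g$ in $C^\infty$, and let $\alpha_n$ be the $g_n$-geodesic of index $k$ found above. Since $\tau^k$ vanishes on $\cS^{\ell_k}$, we have $\ell_k\le\max|\Phi|$ for each $g_n$. So the lengths of the $\alpha_n$ are bounded above. Their $g$-curvatures tend to $0$ uniformly. Their lengths are therefore also bounded away from $0$, since a closed curve in a small ball has large curvature at its farthest point from the center.

By Lemma \ref{compact}, a subsequence converges in $C^1$ to a simple closed $g$-geodesic $\gamma$. With suitable constant speed parametrizations by $\R/\Z$, the rescaled Jacobi operators $-d^2/dx^2-|\alpha_n|_{g_n}^2K_{g_n}(\alpha_n(x))$ have potentials converging uniformly to that of $\gamma$. So their eigenvalues $\lambda_1\le\lambda_2\le\cdots$ converge. The inequalities $\lambda_k<0<\lambda_{k+1}$ for $\alpha_n$ give $\lambda_k\le0\le\lambda_{k+1}$ for $\gamma$, which is the claim.
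\end{proof}

\section{Morse Inequalities}

We return to a closed connected orientable surface with a bumpy metric.

\begin{proof}[Proof of Theorem \ref{morse}]
By Corollary \ref{finite}, choose $0<a_0<\dots<a_m=a$ so that no simple closed geodesic has length in $(0,a_0)$ or in any $(a_j,a_{j+1})$. By Corollary \ref{PS}, $|\varphi_t(\alpha)|\to0$ for every $\alpha\in\cS^{a_0}$. Setting $\varphi_\infty=*$ extends the flow continuously to $[0,\infty]\times\cS^{a_0}$, by the argument following Theorem \ref{grayson}. So $\cS^{a_0}$ is contractible, and its homology accounts for the geodesic $*$.

The set $\Pi$ is a union of path components of $\cS$. So by Proposition \ref{cells}, the dimension of $H_k(\cS^{a_{j+1}}\cap\Pi,\cS^{a_j}\cap\Pi)$ is the number of geodesics in $\Pi$ of length $a_j$ and index $k$. By the exact sequence of a triple, both $\dim H_k$ and $\sum_{k\le r}(-1)^{r-k}\dim H_k$ are subadditive along a filtration \cite[\S5]{Mi}. Apply this to
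\[
\emptyset\subset\cS^{a_0}\cap\Pi\subset\dots\subset\cS^{a_m}\cap\Pi
\]
to get finiteness and the strong inequalities. Adding the inequalities for $r$ and $r-1$ gives $c_r\ge b_r$.
\end{proof}

\appendix
\section{The Varifold Topology}

Let $\cS_F$ be the set $\cS$ with the topology of varifold convergence, where $*$ is the zero varifold. This is the topology of the $F$-metric used in \cite{Ko}. The identity $\cS\to\cS_F$ is continuous. We show that Theorem \ref{morse} holds for $\cS_F$ too. For related continuity results in the Fr\'echet distance, see \cite{Do,Ma}.

\begin{prop}
The maps $\varphi:[0,\infty)\times\cS_F\to\cS_F$ and $\varphi_1:\cS_F\to\cS$ are continuous. Hence on each set $\cS^a\cap\Pi$ the identity is a homotopy equivalence between the two topologies, with homotopy inverse $\varphi_1$.
\end{prop}

\begin{proof}
For $\alpha\in\cX$, write $\alpha_n\rightharpoonup\alpha$ if, for every tubular neighborhood $U$ of $\alpha$, the curve $\alpha_n$ is eventually contained in $U$ and noncontractible there. Let $(x,y)$ be Fermi coordinates along $\alpha$, and note that $|\nabla x|=1$ on $\alpha$.

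\smallskip
\noindent\textbf{Claim 1.} \emph{We have $\alpha_n\to\alpha$ in $\cS_F$ if and only if $\alpha_n\rightharpoonup\alpha$ and $\limsup|\alpha_n|\le|\alpha|$.}

Assume the two conditions. A noncontractible simple curve in an annulus, suitably oriented, has degree one. So $\int_{\alpha_n}f(x)\,dx=\int_\alpha f\,ds$ for all continuous $f$ on $\alpha$. If $e_n$ is the unit tangent of $\alpha_n$, then
\[
0\le\int_{\alpha_n}|e_n-\nabla x|^2\,ds=2|\alpha_n|-2|\alpha|+o(1),
\]
so this integral tends to $0$. In the integral of a Lipschitz test function over $\alpha_n$, we may therefore replace each tangent line by that of $\alpha$ at the same $x$, and $ds$ by $dx$, with error $o(1)$. This gives varifold convergence.

Conversely, varifold convergence gives $|\alpha_n|\to|\alpha|$. The curves $\alpha_n$ approach every point of $\alpha$, and their length outside any neighborhood of $\alpha$ tends to $0$. Being connected, they converge to $\alpha$ in Hausdorff distance. If infinitely many were contractible in $U$, then $x$ would lift to real functions on them with oscillation at least $|\alpha|-o(1)$. This would force $|\alpha_n|\ge2|\alpha|-o(1)$, a contradiction.

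\smallskip
\noindent\textbf{Claim 2.} \emph{If $\alpha_n\rightharpoonup\alpha$ with $|\alpha_n|$ and $E(\alpha_n)$ bounded, then $\alpha_n\to\alpha$ in $C^1$ and $E(\alpha)\le\liminf E(\alpha_n)$.}

Along any subsequence, the arclength parametrizations subconverge in $C^1_{loc}$ and weakly in $H^2_{loc}$ to a unit speed curve in $\alpha$. As in Lemma \ref{compact}, the covering is one-sheeted. The inequality is the weak lower semicontinuity of the $L^2$ norm.

\smallskip
Now let $\alpha_n\to\alpha$ in $\cS_F$ and $t_n\to t$. If $\alpha=*$, all lengths tend to $0$ and both assertions are clear. So let $\alpha\in\cX$. We first note that
\begin{equation}\label{trap}
\varphi_{s_n}(\alpha_n)\rightharpoonup\varphi_s(\alpha)\qquad\text{whenever }s_n\to s<T(\alpha).
\end{equation}
Indeed, fix $s'\in(s,T(\alpha))$. By Theorem \ref{grayson}, the evolutions of the curves $y=\pm\delta$ converge smoothly to that of $\alpha$ on $[0,s']$ as $\delta\to0$. Disjoint curves stay disjoint under the flow, by the maximum principle. So for fixed small $\delta$ and large $n$, the evolution of $\alpha_n$ stays noncontractible in the thin annulus between these two barriers, and in particular survives until time $s'$. This proves \eqref{trap}.

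By \eqref{trap}, Claim 2 and Fatou's lemma, for $s<T(\alpha)$ we have
\[
\limsup|\varphi_s(\alpha_n)|=|\alpha|-\liminf\int_0^sE(\varphi_\sigma(\alpha_n))\,d\sigma\le|\varphi_s(\alpha)| .
\]
Let $s$ increase to $\min(t,T(\alpha))$, or take $s=0$ if $t=0$. Since length is monotone, $\limsup|\varphi_{t_n}(\alpha_n)|\le|\varphi_t(\alpha)|$. If $t\ge T(\alpha)$, this says that $\varphi_{t_n}(\alpha_n)\to*$ in both topologies. If $t<T(\alpha)$, then \eqref{trap} and Claim 1 give $\varphi_{t_n}(\alpha_n)\to\varphi_t(\alpha)$ in $\cS_F$.

It remains to show that $\varphi_1(\alpha_n)\to\varphi_1(\alpha)$ smoothly when $T(\alpha)>1$. By Fatou's lemma, any subsequence has a further subsequence along which $E(\varphi_\sigma(\alpha_n))$ is bounded for some $\sigma\in(0,1)$. By \eqref{ode}, $E$ stays uniformly bounded on some time interval $[\sigma,\sigma']\subset(0,1)$ with $\sigma'>\sigma$. Take $\sigma'$ close to $\sigma$. By \eqref{trap} and Claim 2, on this interval the evolving curves are, for large $n$, uniformly $C^1$-small graphs over $\varphi_\sigma(\alpha)$. These graphs solve a fixed equation $u_t=p(x,u,u_x)u_{xx}+q(x,u,u_x)$, with $p>0$ and $q$ smooth. For such an equation, bounds on $u$ and $u_x$ give interior bounds on all derivatives \cite[Chapters IV and VI]{LSU}. So the convergence is smooth at time $\sigma'$, and hence at time $1$ by Theorem \ref{grayson}.
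\end{proof}

\end{document}
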